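\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\Fur}{\mathcal{F}}
\newcommand{\px}{\langle x\rangle}

\begin{document}

\title[Sharp decay for nonlocal semilinear equations]{A short proof of
sharp decay and smoothness for nonlocal semilinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p(D)$ be an elliptic Fourier multiplier on $\rd$ whose symbol is a
constant plus homogeneous terms of positive degree, and let $m$ be the
lowest degree of a non-smooth term. Cappiello and Nicola proved that
decaying solutions of $p(D)u=F(u)$, with $F$ superlinear at the origin, are
$O(|x|^{-m-d})$. We give a short, self-contained proof, consisting of one
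formula for the kernel of $p(D)^{-1}$ and one absorption inequality. It
needs no initial rate of decay. We also give short proofs of their theorems
on the decay of derivatives and on holomorphic extension.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the sharp
pointwise decay of solutions to the equation
\begin{equation}\label{equation}
p(D)u=F(u)\quad\text{in }\rd .
\end{equation}
The nonlinearity $F:\C\to\C$ is measurable, and there is $\kappa>1$ such
that, for every $R>0$,
\begin{equation}\label{nonlin}
|F(z)|\le C_R|z|^\kappa\quad\text{for }|z|\le R .
\end{equation}
The symbol of the Fourier multiplier $p(D)$ is
\begin{equation}\label{symbol}
p(\xi)=p_0+\sum_{j=1}^h p_{m_j}(\xi),\qquad 0<m_1<\dots<m_h=M,
\end{equation}
with $p_0\in\C$ and $p_{m_j}\in C^\infty(\rd\setminus\{0\})$ positively
homogeneous of degree $m_j$. It is elliptic in the sense that, for some
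$c>0$,
\begin{equation}\label{elliptic}
|p(\xi)|\ge c\langle\xi\rangle^M,\qquad \xi\in\rd,
\end{equation}
where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. Some $p_{m_j}$ is assumed not to
be smooth at the origin, and the least degree $m>0$ of such a term is called
the singularity index.

Such equations govern the profiles of travelling waves. The model is
$|D|u+u=u^2$, which comes from the Benjamin--Ono equation
\cite{Benjamin,Ono}. Bona and Li \cite{BL} studied solitary waves on the line
through the convolution equation $u=K*F(u)$, and showed how $u$ inherits the
decay of $K$. Mari\c{s} \cite{Maris} found the optimal rate for the symbol
$1+|\xi|$ beyond dimension one. For general symbols \eqref{symbol},
Cappiello, Gramchev and Rodino \cite{CGR} obtained weighted $L^2$ estimates
when $F$ is a polynomial and $[m]>d/2$. The pointwise estimate for all $m>0$
is the main theorem of Cappiello and Nicola \cite{CN}.

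The proof in \cite{CN} treats low and high frequencies by different methods.
At low frequencies it uses the Fourier transform of homogeneous
distributions, a weighted convolution algebra, and a Neumann series that
converges after rescaling. At high frequencies it uses the kernel estimates
for pseudodifferential symbols. Two Schur tests then bound $p(D)^{-1}$ on a
scale of weighted spaces, and the decay exponent is raised step by step. The
sequel \cite{CN2}, on the case $m=0$, takes this operator bound from
\cite{CN}.

We need none of these steps. The kernel of $p(D)^{-1}$ is written as a
Schwartz function plus a single integral over scales. Its two relevant
properties can be read off from this formula, and they give the final
exponent at once.

By a \emph{solution} we mean a function $u\in L^\infty(\rd)$ such that
$p\,\widehat u=\widehat{F(u)}$ as distributions on $\rd\setminus\{0\}$, where
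$p$ is smooth. This is the weakest reading of \eqref{equation}. It holds if
$p(D)u$ is defined by duality, and it holds for the integral form
$u=p(D)^{-1}F(u)$ used in \cite{CN}. Pointwise statements are understood
outside a null set.

\begin{theorem}\label{main}
Assume \eqref{nonlin}, \eqref{symbol} and \eqref{elliptic}. If $u$ is a
solution of \eqref{equation} and $u(x)\to0$ as $|x|\to\infty$, then
$\px^{m+d}u\in L^\infty(\rd)$.
\end{theorem}

This contains \cite[Theorem 1.1]{CN}, where it is assumed that
$\px^{\varepsilon_0}u$ is bounded for some $\varepsilon_0>0$. The other three
theorems of \cite{CN} also follow quickly. In their statements we identify
$\C$ with $\R^2$, and $F'$ is the real differential.

\begin{theorem}\label{deriv}
Assume \eqref{symbol} and \eqref{elliptic}, and let $F$ be $C^\infty$ with
$F(0)=0$ and $F'(0)=0$. Every solution $u$ of \eqref{equation} tending to $0$
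at infinity is smooth, and
\begin{equation}\label{derivest}
\px^{m+d+|\alpha|}\partial^\alpha u\in L^\infty(\rd),\qquad\alpha\in\N^d .
\end{equation}
\end{theorem}

\begin{theorem}\label{lebesgue}
In the setting of Theorem \ref{deriv}, for all $1\le r<\infty$,
$\varepsilon>0$ and $\alpha\in\N^d$,
\[
\px^{m+d(1-1/r)+|\alpha|-\varepsilon}\partial^\alpha u\in L^r(\rd).
\]
\end{theorem}

\begin{theorem}\label{analytic}
In the setting of Theorem \ref{deriv}, suppose that $F$ is real analytic, for
instance a polynomial in $z,\overline z$. Then $u$ has a bounded holomorphic
extension to $\{x+iy\in\C^d:\ |y|<\varepsilon\}$ for some $\varepsilon>0$.
\end{theorem}

For these results one application of the inverse function theorem and one
cut-off of the kernel replace the Sobolev bootstrap, the interpolation
inequalities, the commutator expansions and the analytic energy estimates of
\cite{CN}.

What we offer is the proof, and the devices in it are classical. Estimating
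a kernel scale by scale is the Littlewood--Paley method; see
\cite[Chapter VI, \S4]{Stein}, and \cite[Appendix C]{LWX} for recent dyadic
estimates at low and at high frequencies. Absorbing the nonlinearity where
$F(u)/u$ is small is the idea of \cite{BL}. Comparison with a power of $\px$
is also used for the fractional Laplacian in \cite[Appendix C]{FLS}. Deriving
regularity from translation invariance and the inverse function theorem is a
form of Angenent's parameter trick \cite{Angenent}.

\section{An example}

The exponent $m+d$ is attained in every dimension. The Poisson kernel
$\Pi_t(x)=t(t^2+|x|^2)^{-(d+1)/2}$ satisfies $|D|\Pi_t=-\partial_t\Pi_t$.
Setting $t=1$, we find that $u=\px^{-d-1}$ solves
\[
|D|u+u=(d+1)|u|^{(d+3)/(d+1)},
\]
an equation with $m=1$. For $d=1$ the function $2u=2/(1+x^2)$ is the
Benjamin--Ono profile. Its $k$-th derivative has exact order $|x|^{-2-k}$ at
infinity, so \eqref{derivest} is sharp too. More examples can be found in
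\cite{CGR,CN}.

\section{Notation and a preliminary result}

We write $\widehat f(\xi)=\Fur f(\xi)=\int e^{-ix\xi}f(x)\,dx$, and we set
\[
s=m+d,\qquad w(x)=\px^{-s}.
\]
Since $m>0$, the function $w$ is integrable. Only the case $\alpha=0$ of the
next estimate is needed for Theorem \ref{main}.

\begin{proposition}\label{kernel}
There is $K\in L^1(\rd)$, smooth off the origin, such that $\widehat K=1/p$
and
\begin{equation}\label{Kest}
|\partial^\alpha K(x)|\le C_\alpha|x|^{-s-|\alpha|},\qquad x\ne0,\
\alpha\in\N^d .
\end{equation}
\end{proposition}

\begin{proof}
The function $P=p_0+\sum_{m_j<m}p_{m_j}$ is smooth on $\rd$, and
$P(0)=p_0\neq0$. Take $\chi\in C_0^\infty(\rd)$ equal to $1$ near $0$ and
supported where $P\ne0$, and put $a=1/p-\chi/P$. For $\xi$ in the annulus
$\Omega=\{1\le|\xi|\le2\}$ we have, for small and for large $t>0$
respectively,
\[
a(t\xi)=-t^m\,
\frac{\sum_{m_j\ge m}t^{m_j-m}p_{m_j}(\xi)}{p(t\xi)P(t\xi)},
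\qquad
a(t\xi)=t^{-M}\,\frac{1}{t^{-M}p(t\xi)} .
\]
By homogeneity, the numerators and denominators are bounded in every
$C^N(\Omega)$, uniformly in $t$. The denominators stay away from $0$: the
first tends to $p_0^2$, and \eqref{elliptic} applies to the second. For the
intermediate values of $t$ it is enough that $a$ is smooth off the origin.
Hence
\[
\|a(t\,\cdot)\|_{C^N(\Omega)}\le C_N\,\mu(t)\quad\text{for all }t>0,
\qquad \mu(t):=\min\{t^m,t^{-M}\}.
\]

Fix a radial $\psi\in C_0^\infty(\rd)$, supported in $\Omega$ and normalized
so that $\int_0^\infty\psi(\xi/t)\,dt/t=1$ for $\xi\ne0$. Let
$k_t=\Fur^{-1}\big(\psi\,a(t\,\cdot)\big)$. Integration by parts gives
$|\partial^\alpha k_t(x)|\le C_{\alpha,N}\,\mu(t)\px^{-N}$ for all $\alpha$
and $N$. Define
\begin{equation}\label{formula}
K(x)=\Fur^{-1}(\chi/P)(x)+\int_0^\infty t^dk_t(tx)\,\frac{dt}{t}.
\end{equation}
The first term is a Schwartz function. The function $t^dk_t(t\,\cdot)$ has
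$L^1$ norm at most $C\mu(t)$ and Fourier transform $\psi(\xi/t)a(\xi)$. As
$\int_0^\infty\mu(t)\,dt/t<\infty$, Fubini's theorem gives $K\in L^1$ and
$\widehat K=\chi/P+a=1/p$.

Finally, use $\mu(t)\le t^m$ and take $N>s+|\alpha|$. For $x\neq0$, the
derivative $\partial^\alpha$ of the integral in \eqref{formula} is bounded by
\[
C\int_0^\infty t^{s+|\alpha|}\langle tx\rangle^{-N}\,\frac{dt}{t}
=C'|x|^{-s-|\alpha|}.
\]
The same majorant justifies differentiating under the integral sign.
\end{proof}

\section{Decay of solutions: proof of Theorem \ref{main}}

Put $f=F(u)$. By \eqref{nonlin}, $f$ is bounded and tends to $0$ at infinity,
and by dominated convergence so does $K*f$. For
$\varphi\in C_0^\infty(\rd\setminus\{0\})$, Fubini's theorem and the equation
give
$\langle\widehat{K*f},\varphi\rangle=\langle\widehat f,\varphi/p\rangle
=\langle\widehat u,\varphi\rangle$. Thus the Fourier transform of $u-K*f$ is
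supported at the origin, so $u-K*f$ is a polynomial. It tends to $0$ at
infinity, and therefore
\begin{equation}\label{conv}
u=K*f .
\end{equation}

From $\px^s\le2^s(\langle y\rangle^s+|x-y|^s)$ and \eqref{Kest} with
$\alpha=0$ we get
\[
\px^s\int|K(x-y)|\,w(y)\,dy\le2^s\big(\|K\|_{L^1}+C_0\|w\|_{L^1}\big)=:A .
\]
Since $A\ge\|K\|_{L^1}$, it follows that
\begin{equation}\label{barrier}
|K|*(w+\delta)\le A(w+\delta)\qquad\text{for every }\delta>0 .
\end{equation}

As $u\to0$, condition \eqref{nonlin} gives $|f|\le|u|/(2A)$ outside some
ball. Inside that ball $f$ is bounded. So there is a constant $B$ with
\begin{equation}\label{small}
|f|\le\frac{|u|}{2A}+Bw\qquad\text{on }\rd .
\end{equation}
The number $S_\delta=\|u/(w+\delta)\|_{L^\infty}$ is finite because $u$ is
bounded. By \eqref{conv}, \eqref{small} and \eqref{barrier},
\[
|u|\le\Big(\frac{S_\delta}{2A}+B\Big)\,|K|*(w+\delta)
\le\Big(\frac{S_\delta}{2}+AB\Big)(w+\delta).
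\]
Hence $S_\delta\le2AB$. Letting $\delta\to0$ we obtain $|u|\le2AB\,w$, which
proves the theorem. \qed

\section{Regularity and decay of derivatives: proof of Theorem \ref{deriv}}

Now \eqref{nonlin} holds with $\kappa=2$. So \eqref{conv} is valid, and
$u$ and $f=F(u)$ are $O(w)$.

We first show that $u$ is smooth with bounded derivatives. We use the inverse
function theorem in the following form (see \cite[\S15]{Deimling} and
\cite[Chapter 4]{BT}). If $\Phi$ is a $C^\infty$ map of a real Banach space
into itself and $\Phi'(u)$ is invertible, then $\Phi$ is a $C^\infty$
diffeomorphism between neighbourhoods of $u$ and $\Phi(u)$. If $\Phi$ is real
analytic, so is the local inverse.

Let $X$ be the real Banach space of bounded continuous functions $\rd\to\C$,
and write $v_\tau=v(\cdot+\tau)$. By \eqref{conv}, $u$ is bounded and
uniformly continuous, so $\tau\mapsto u_\tau$ is continuous into $X$. Choose
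a Gaussian $G$ of integral $1$, so concentrated that $L=K-G*K$ satisfies
$\|L\|_{L^1}\|F'(u)\|_{L^\infty}<1$. The map
\[
\Phi:X\to X,\qquad\Phi(v)=v-L*F(v),
\]
is $C^\infty$ by Taylor's formula for $F$. Moreover $\|I-\Phi'(u)\|<1$, so
$\Phi'(u)$ is invertible. By \eqref{conv} we have $\Phi(u)=G*u$, and $\Phi$
commutes with translations. Consequently
\begin{equation}\label{translate}
u_\tau=\Phi^{-1}\big((G*u)_\tau\big)\qquad\text{for small }\tau\in\rd .
\end{equation}
All derivatives of $G*u$ are bounded, so the right-hand side is a $C^\infty$
function of $\tau$ with values in $X$. Hence $u$ is smooth and
$\partial^\alpha u=\partial_\tau^\alpha u_\tau|_{\tau=0}\in X$. The
derivatives of $f$ are then bounded as well.

We prove \eqref{derivest} by induction on $n=|\alpha|$. The case $n=0$ is
Theorem \ref{main}. Let $n\ge1$, and put
$U(R)=\sup_{|x|\ge R}|\partial^\alpha u(x)|$ for $R\ge1$. By the chain rule,
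$\partial^\alpha f-F'(u)\partial^\alpha u$ is a finite sum of terms
\[
F^{(k)}(u)[\partial^{\beta_1}u,\dots,\partial^{\beta_k}u],\qquad
k\ge2,\quad\beta_i\ne0,\quad\beta_1+\dots+\beta_k=\alpha .
\]
Each is $O(\px^{-s-n})$ by the inductive hypothesis. Also
$|F'(u)|\le C|u|\le C'w$. Therefore
\begin{equation}\label{chain}
\sup_{|y|\ge R}|\partial^\alpha f(y)|\le CR^{-s}U(R)+CR^{-s-n}.
\end{equation}

Take $\theta\in C_0^\infty(\rd)$ supported in the unit ball, with
$0\le\theta\le1$ and $\theta=1$ near $0$, and let
$\theta_R=\theta(\cdot/R)$. By \eqref{conv},
\[
\partial^\alpha u=(\theta_RK)*\partial^\alpha f
+\big(\partial^\alpha[(1-\theta_R)K]\big)*f .
\]
For $|x|\ge2R$, the first term is at most $\|K\|_{L^1}$ times the left-hand
side of \eqref{chain}. By \eqref{Kest} and Leibniz' rule, the second is at
most $CR^{-s-n}\|f\|_{L^1}$. Thus
\[
U(2R)\le CR^{-s}U(R)+CR^{-s-n},\qquad R\ge1 .
\]
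This turns a bound $U(R)=O(R^{-\sigma})$ into
$U(R)=O(R^{-\min\{\sigma+s,\,s+n\}})$. Starting from $\sigma=0$, we reach
$U(R)=O(R^{-s-n})$ in finitely many steps, and \eqref{derivest} follows. \qed

\medskip
Theorem \ref{lebesgue} follows because, by \eqref{derivest}, the function in
its statement is $O(\px^{-d/r-\varepsilon})$.

\section{Holomorphic extension: proof of Theorem \ref{analytic}}

We return to \eqref{translate}. On each closed disc, the real analytic
function $F$ satisfies $\|F^{(k)}\|\le C^{k+1}k!$ for all $k$. Hence $\Phi$
is real analytic on $X$, and so is its local inverse.

The function $G*u$ extends to an entire function which is bounded on
$\{|\operatorname{Im}z_j|\le1,\ j=1,\dots,d\}$. Cauchy's inequalities give
$\|\partial^\alpha(G*u)\|_{L^\infty}\le C\alpha!$, so
$\tau\mapsto(G*u)_\tau\in X$ is real analytic near $0$. By \eqref{translate},
$\tau\mapsto u_\tau$ is a composition of real analytic maps, and so it is
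real analytic near $0$. Its Taylor coefficients therefore satisfy
\[
\|\partial^\alpha u\|_{L^\infty}\le C^{|\alpha|+1}|\alpha|!,\qquad
\alpha\in\N^d .
\]
For $\varepsilon$ small, the series
$\sum_\alpha\partial^\alpha u(x)(iy)^\alpha/\alpha!$ and its termwise first
derivatives converge uniformly for $x\in\rd$ and $|y|<\varepsilon$. The sum
is bounded, satisfies the Cauchy--Riemann equations, and equals $u(x)$ at
$y=0$. \qed

\end{document}
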